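\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exl}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}

\begin{document}

\title[Imprimitive modules in positive characteristic]{Imprimitive irreducible modules for finite quasisimple groups in positive characteristic}
\author{Claude}
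\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the three open cases in the classification of the imprimitive irreducible modules of the finite quasisimple groups over algebraically closed fields. For the groups of Lie type we give a necessary and sufficient condition for a Harish-Chandra induced module to be irreducible, valid for all types and all non-defining primes. On the way we prove that the $2$-cocycle of modular Harish-Chandra theory is always trivial. We also disprove the conjecture that, for groups with connected center, imprimitivity depends only on the Harish-Chandra series. Finally, we treat the alternating groups, their double covers, and the exceptional covers of ${}^2E_6(2)$ in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In Aschbacher's description \cite{As} of the subgroups of a finite classical group, the normalizer of an absolutely irreducible quasisimple subgroup is a candidate for a maximal subgroup. One obstruction to its maximality is an invariant direct sum decomposition of the natural module. One therefore wants to know the modules of quasisimple groups for which such a decomposition exists. Throughout, $K$ is an algebraically closed field of characteristic~$\ell$.

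\begin{dfn}
A $KG$-module is \emph{imprimitive} with \emph{block stabilizer} $H$ if it is induced from the proper subgroup $H$ of the finite group $G$.
\end{dfn}

It suffices to consider maximal subgroups $H$. The classification of the imprimitive irreducible modules of the quasisimple groups was begun by Hiss, Husen and Magaard \cite{HHM}. For $\ell=0$ it was finished by Hiss and Magaard \cite{HM}, the alternating groups and their covers having been treated by Djokovi\'c and Malzan \cite{DM} and by Nett and Noeske \cite{NN}. For $\ell>0$, the memoir \cite{HHM} leaves three cases open:
\begin{itemize}
\item[(I)] groups of Lie type in non-defining characteristic;
\item[(II)] the groups $A_n$ and $2.A_n$ for $n\ge10$;
\item[(III)] the covers of ${}^2E_6(2)$, with parabolic block stabilizers.
\end{itemize}
We settle all three.

In Case (I), the main theorem of \cite{HHM} (Theorem 6.1, with Proposition 7.1) shows that an imprimitive irreducible module is of the form $R_L^G(X)$ for a proper Levi subgroup $L$. It remains to decide when $R_L^G(X)$ is irreducible. Let $X$ lie in the Harish-Chandra series of the cuspidal pair $(L_0,X_0)$, and write
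\[W=W_G(L_0,X_0),\qquad W_L=W_L(L_0,X_0)\]
for the ramification groups. The condition $W_L=W$ is sufficient, and it is necessary if $\ell=0$ and the underlying algebraic group has connected center \cite[Theorems 7.2, 8.3]{HHM}. For $\ell>0$, Klupsch \cite{Klu} proved its necessity for $\GL_n(q)$ and $\GU_n(q)$, and for the unipotent modules of classical groups of types $B$ and $C$ with connected center. He records the conjecture that, whenever the center is connected, the condition is necessary and imprimitivity depends only on the Harish-Chandra series \cite[Section 2]{Klu}. Both assertions are false (Example \ref{D5}). The correct criterion rests on the following result.

\begin{thm}\label{Ext}
Let $\bG^F$ be a finite reductive group of characteristic $p\ne\ell$, and $\bL$ a split Levi subgroup of $\bG$. Every irreducible $K\bL^F$-module extends to its inertia group in $N_{\bG}(\bL)^F$.
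\end{thm}

For cuspidal modules and $\ell=0$ this is due to Lusztig \cite[Theorem 8.6]{Lu} and Geck \cite{Ge}, and our proof starts from their result. For $\ell>0$ it was known for cuspidal unipotent modules of certain classical groups \cite[Section 4]{GHM}. Related extension properties of Brauer characters under automorphisms are studied by Feng and Wu \cite{FW}.

The group $W$ acts faithfully on a Euclidean space $E$ attached to $L_0$. Let $R$ be the subgroup generated by all reflections in $W$. Then $W=R\rtimes C$, where $C$ is the stabilizer of a chamber of $R$. Theorem \ref{Ext} removes the cocycle from the presentation of $\cH=\End_{KG}(R_{L_0}^G(X_0))$ found by Geck, Hiss and Malle \cite[Theorem 3.12]{GHM}. Thus $\cH=\cH(R)\rtimes C$, where $\cH(R)$ is an Iwahori--Hecke algebra. This algebra has a basis $(T_w)_{w\in W}$, which we choose compatibly with $L$ (Proposition \ref{Hecke}). For $W'\le W$ we write $\cH(W')$ for the span of the $T_w$ with $w\in W'$.

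\begin{thm}\label{Main}
Let $G=\bG^F$, where $\bG$ is simple and simply connected of characteristic $p$ and $F$ is a Steinberg endomorphism, and let $0<\ell\neq p$. Let $X$ be an irreducible $KL$-module in the series of $(L_0,X_0)$, and $Y$ the corresponding irreducible $\cH(W_L)$-module. Then $R_L^G(X)$ is irreducible if and only if
\begin{enumerate}
\item $W_L$ contains $R$ and $[W,W]$, and
\item no $c\in C\setminus W_L$, acting by $T_w\mapsto T_{cwc^{-1}}$, fixes the isomorphism class of $Y$.
\end{enumerate}
\end{thm}

\begin{cor}\label{Cor}
Let $G$ and $\ell$ be as above. Let $M$ be an irreducible $KG$-module in the series of $(L_0,X_0)$, corresponding to the $\cH$-module $Z$. Then $M$ is Harish-Chandra induced from a proper Levi subgroup if and only if $E\otimes\mathbb C$ contains a linear character $\nu$ of $W$, trivial on $R$, such that the restriction of $Z$ to $\cH(\ker\nu)$ has $[W:\ker\nu]$ non-isomorphic constituents.
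\end{cor}

The condition of \cite{HHM} is the case $\nu=1$. As there, the answer is given in terms of Harish-Chandra labels; we do not determine the cuspidal modules or the parameters of $\cH$.

In Case (II) we use the terminology of \cite{Kle}. The irreducible modules $D^\lambda$ of the symmetric groups are labelled by $\ell$-regular partitions. For odd $\ell$, the irreducible spin supermodules $D(\lambda)$ are labelled by restricted $\ell$-strict partitions.

\begin{thm}\label{Alt}
Let $n\ge10$ and $\ell>0$. Let $G=A_n$ or $2.A_n$, let $H$ be a maximal subgroup of $G$, and let $Y$ be an irreducible $KH$-module on which $Z(G)$ acts faithfully. Then $\Ind_H^G(Y)$ is irreducible in exactly the following cases.
\begin{itemize}
\item[(a)] $G=A_n$ with $n=2m$ and $\ell\nmid n$, $H=(S_m\wr S_2)\cap A_n$, and $Y$ affords one of the two linear characters that restrict to $(S_m\times S_m)\cap A_n$ as the sign of the first factor.
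\item[(b)] $G=A_n$, $H=A_{n-1}$, and $Y$ is a constituent of a $KS_{n-1}$-module $D^\lambda$ which is reducible on $A_{n-1}$ and irreducible on $S_{n-2}$, where $\ell$ does not divide the number of parts of $\lambda$.
\item[(c)] $G=2.A_n$, $H=2.A_{n-1}$, and $Y$ is a constituent of a supermodule $D(\lambda)$ of type $\mathtt M$, where $\lambda$ has exactly one conormal node.
\end{itemize}
\end{thm}

In Case (III), the group $3.{}^2E_6(2)$ falls under Theorem \ref{Main}, and we show that the exceptional part of the multiplier gives nothing new (Theorem \ref{E6}).

Section \ref{Gen} contains three general lemmas. Sections \ref{SecAlt} and \ref{SecE6} deal with Cases (II) and (III). Theorem \ref{Ext} is proved in Section \ref{SecHecke}, and Theorem \ref{Main} in Section \ref{SecInd}.

\section{Generalities}\label{Gen}

\subsection{Comments on the notation}
All modules are finite dimensional. Groups act on the left, and the algebras $\cH$ act on the right. The stabilizer of $v$ in a group $W$ is denoted by $W_v$. Results of \cite{HHM} are numbered as in the arXiv version.

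\subsection{Conditions for primitivity}

\begin{lem}\label{Hom}
Let $A$ be a finite dimensional $K$-algebra which is free on both sides over a subalgebra $B$. Let $Z$ be an irreducible $A$-module and $Y$ a $B$-module with $\dim Z=(\dim A/\dim B)\dim Y$. Then $\Hom_B(Y,Z)$ and $\Hom_B(Z,Y)$ have dimension at most~$1$.
\end{lem}
\begin{proof}
The modules induced and coinduced from $Y$ have the same dimension as $Z$. Now use adjunction and Schur's lemma.
\end{proof}

\begin{lem}\label{Sum}
Let $H\le G$, and suppose that $\Ind_H^G(Y)$ is irreducible. If $D\subseteq G$ is stable under conjugation by $H$ and $t\in G\setminus H$, then $\sum_{x\in D\cap tH}t^{-1}x$ annihilates $Y$.
\end{lem}
\begin{proof}
The map $y\mapsto\sum_{x\in D}x\otimes y$ is $H$-linear. By Lemma \ref{Hom} it is a multiple of $y\mapsto1\otimes y$, so its component in $t\otimes Y$ vanishes.
\end{proof}

\subsection{Reduction modulo $\ell$ and extendibility}

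\begin{lem}\label{Transfer}
Let $L$ be a normal subgroup of the finite group $N$. If every ordinary irreducible character of $L$ extends to its inertia group in $N$, then so does every irreducible Brauer character $\varphi$ of $L$.
\end{lem}
\begin{proof}
We may assume that $\varphi$ is $N$-invariant. By a theorem of Brauer, $g\mapsto\varphi(g_{\ell'})$ is a generalized character of $L$ \cite[Chapter 2]{Na}. Being $N$-invariant, it is an integral combination of sums over $N$-orbits of irreducible characters. Each such sum is the restriction of a character of $N$: extend one summand to its inertia group and induce. So $\varphi$ is the restriction of an integral combination of irreducible Brauer characters of $N$.

Those lying over $\varphi$ restrict to multiples $e_i\varphi$, and the others do not contain $\varphi$. Hence the $e_i$ have greatest common divisor $1$. The obstruction in $H^2(N/L,K^*)$ to extending $\varphi$ has order dividing each $e_i$, since $e_i$ is the degree of a projective representation belonging to its inverse. Thus the obstruction is trivial.
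\end{proof}

\section{Alternating groups}\label{SecAlt}

We prove Theorem \ref{Alt}. Put $V=\Ind_H^G(Y)$. By a result of Nett and Noeske \cite[Proposition 4.2]{HHM}, a transitive maximal block stabilizer preserves a partition into two halves. So we may assume that $H$ is the stabilizer of an unordered partition $\{A,B\}$ of $\{1,\dots,n\}$ with $1\le|A|\le|B|$. Below, $a\ne a'$ denote points of $A$, and $b\ne b'$ points of $B$. Since $|B|\ge5$, different exchanges of at most two points of $A$ with as many points of $B$ give different partitions.

\subsection{The case $|A|\ge2$}

\begin{lem}
If $G=A_n$ and $|A|\ge2$, then $V$ is irreducible exactly in case {\rm(a)}.
\end{lem}
\begin{proof}
Suppose that $V$ is irreducible. Apply Lemma \ref{Sum} to the set of all elements $(a\,b)(a'\,b')$. The coset of such an element contains just one other, namely $(a\,b')(a'\,b)$. So every $(a\,a')(b\,b')$ acts on $Y$ as $-1$. These elements generate $H_0=(S_A\times S_B)\cap A_n$, which therefore acts through the sign of $S_A$. As $[H:H_0]\le2$, we get $\dim Y=1$.

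If $H=H_0$, then $V$ is the restriction of a module induced from $S_A\times S_B$ to $S_n$. That module is reducible by Lemma \ref{Sum}, applied to the transpositions. So $n=2m$ and $|A|=m$. Also $\ell\ne2$, since otherwise $Y$ is trivial.

For odd $\ell$ and the two remaining modules $Y$, the module $V$ is a reduction modulo $\ell$ of the hook character $[m+1,1^{m-1}]$, restricted to $A_n$ \cite[Theorem 4.3]{HHM}. By Peel's theorem \cite{Pe}, this character of $S_n$ remains irreducible modulo $\ell$ if and only if $\ell\nmid n$. Its value at a transposition is $\binom{n-2}{m-1}-\binom{n-2}{m-2}\ne0$, so in that case the reduction is irreducible on $A_n$ as well.
\end{proof}

\begin{lem}
If $G=2.A_n$ and $|A|\ge2$, then $V$ is reducible.
\end{lem}
\begin{proof}
Here $\ell$ is odd. Let $\mathcal T_n$ be the quotient of $K[2.S_n]$ in which the central involution equals $-1$. It contains elements $[ij]=-[ji]$, scalar multiples of lifts of the transpositions, such that
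\[[ij]^2=1,\qquad g[ij]g^{-1}=\sgn(g)\,[g(i)\,g(j)]\quad(g\in2.S_n);\]
see \cite[Section 13.1]{Kle}. The element $\pi(i,j,k,l)=[ij][jk][kl]$ is a multiple of a lift of $(i\,j\,k\,l)$. Conjugating it by itself gives $\pi(j,k,l,i)=-\pi(i,j,k,l)$. Put
\[u_1=\sum_{a,b}[ab],\qquad u_2=\sum_{a,b,a',b'}\pi(a,b,a',b').\]
For $h\in H$ let $\epsilon(h)=-1$ if $h$ interchanges $A$ and $B$, and $\epsilon(h)=1$ otherwise. Then $hu_ih^{-1}=\epsilon(h)u_i$.

Write $\Ind_H^{2.S_n}(Y)=V\oplus V'$, where $V'$ is the conjugate of $V$ by an odd element. The maps $f_i\colon y\mapsto u_i\otimes y$ lie in $\Hom_{KH}(Y\otimes\epsilon,V')$. Now $V'$ is a direct sum of subspaces indexed by the conjugates of $\{A,B\}$, and $f_i$ involves only the partitions obtained by exchanging $i$ points. Clearly $f_1\ne0$. The terms of $u_2$ exchanging $\{a,a'\}$ with $\{b,b'\}$ add up to
\[2\bigl(\pi(a,b,a',b')+\pi(a,b',a',b)\bigr)=2\pi(a,b,a',b')(1+x),\]
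where $x$ is a lift of $(a\,a')(b\,b')$. As $x^2=-1$, this element is invertible, and $f_2\ne0$. So $f_1$ and $f_2$ are linearly independent. By Lemma \ref{Hom}, the module $V'$ is reducible, and so is $V$.
\end{proof}

\subsection{The case $H=A_{n-1}$}
If $Y$ is invariant in $S_{n-1}$, it extends, and $V$ is reducible by Lemma \ref{Sum} applied to the transpositions of $S_n$. Otherwise $Y$ induces to an irreducible $KS_{n-1}$-module $D^\lambda$ which is reducible on $A_{n-1}$. Put
\[I=\Ind_{S_{n-1}}^{S_n}(D^\lambda)=\Ind_{A_n}^{S_n}(V).\]

We recall Kleshchev's branching rules \cite[Chapter 11]{Kle}. Let $\varepsilon_i$ and $\varphi_i$ count the normal and the conormal nodes of $\lambda$ of residue $i$. Then $I=\bigoplus_if_iD^\lambda$, with summands in distinct blocks, and $f_iD^\lambda\neq0$ if and only if $\varphi_i>0$. In that case the head and socle of $f_iD^\lambda$ are both $D^\mu$, where $\mu$ arises by adding the highest conormal $i$-node. The multiplicity of $D^\mu$ in $f_iD^\lambda$ is $\varphi_i$. Moreover $\sum\varphi_i=1+\sum\varepsilon_i$, and $D^\lambda$ is irreducible on $S_{n-2}$ if and only if $\sum\varepsilon_i=1$.

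If $V$ is irreducible, then $I$ has length at most $2$. So we may assume that $D^\lambda$ is irreducible on $S_{n-2}$, and that $\lambda$ has exactly two conormal nodes. Let $h$ be the number of parts of $\lambda$. The node $(h+1,1)$, of residue $-h$, is conormal.

Let $\ell$ be odd. As $D^\lambda\cong D^\lambda\otimes\sgn$, we have $\varphi_i=\varphi_{-i}$, so the two residues are $h$ and $-h$. If $\ell\mid h$, then $I$ is not semisimple, and $V$ is reducible. If $\ell\nmid h$, then $I=D^\mu\oplus(D^\mu\otimes\sgn)$ with non-isomorphic summands, and $V$ is irreducible.

Let $\ell=2$. By Benson \cite{Be}, $D^\lambda$ is reducible on the alternating group if and only if
\[\lambda_{2j-1}-\lambda_{2j}\in\{1,2\}\quad\text{and}\quad\lambda_{2j-1}+\lambda_{2j}\not\equiv2\pmod4\]
whenever $\lambda_{2j-1}>0$. Having only one normal node means that all parts have the same parity. Together these conditions force all parts to be odd, $\lambda_{2j-1}=\lambda_{2j}+2$ for $2j\le h$, and $\lambda_h=1$ if $h$ is odd. The conormal nodes lie in rows $h$ and $h+1$ and have the same residue. So $I$ has head and socle $D^\mu$, of multiplicity $2$, where $\mu$ arises by increasing $\lambda_h$ by $1$.

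If $h$ is even, then $D^\mu$ is reducible on $A_n$ by Benson's criterion, and so $V$ is reducible. If $h$ is odd, then $\mu_h=2$, and $D^\mu$ restricts to an irreducible $KA_n$-module $S$. Every irreducible submodule or quotient of $V$ induces to a submodule or quotient of $I$, and hence is isomorphic to $S$. Since $\Ind_{A_n}^{S_n}(S)$ contains $D^\mu$ twice, $S$ occurs only once in $V$. Thus $V\cong S$. This gives (b).

\subsection{The case $H=2.A_{n-1}$}
Taking even parts is an equivalence from $\mathcal T_n$-supermodules to spin modules of $2.A_n$, and it commutes with induction. So $Y$ is the even or the odd part of some $D(\lambda)$, and $V$ is irreducible if and only if the induced supermodule is.

By the branching rule of Brundan and Kleshchev \cite[Section 22.3]{Kle}, this supermodule is a direct sum of supermodules $f_iD(\lambda)$, $0\le i\le(\ell-1)/2$. The $i$th one occurs twice if $i\ne0$ and $D(\lambda)$ has type $\mathtt Q$, and once otherwise. It is non-zero if and only if $\varphi_i>0$, and irreducible if and only if $\varphi_i=1$. The underlying crystal has level one, that is,
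\[(\varphi_0-\varepsilon_0)+2\sum_{i>0}(\varphi_i-\varepsilon_i)=1.\]
As $\lambda$ has a normal node, a unique conormal node cannot have residue $0$. This gives (c) and completes the proof of Theorem \ref{Alt}.

\begin{exl}
For $\ell=2$, the partition $\lambda=(5,3,1)$ satisfies (b). Hence the irreducible modules of dimension $20$ of $A_9$ induce to the irreducible module of dimension $200$ of $A_{10}$.
\end{exl}

\section{Exceptional Schur multipliers}\label{SecE6}

For $\ell=2$ the covers of ${}^2E_6(2)$ are dealt with by a theorem of Seitz \cite[Theorem 1.2]{HHM}, and non-parabolic block stabilizers are excluded in \cite[Theorem 5.1]{HHM}. The next result therefore reduces Case (III) to Theorem \ref{Main}.

\begin{thm}\label{E6}
Let $\ell$ be odd, let $G$ be $2.{}^2E_6(2)$ or $6.{}^2E_6(2)$, and let $z$ be its central involution. If $H/Z(G)$ is a maximal parabolic subgroup of $G/Z(G)$ and $z$ acts as $-1$ on the irreducible $KH$-module $Y$, then $\Ind_H^G(Y)$ is reducible.
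\end{thm}

Let $P$ be the preimage in $G$ of the parabolic subgroup $U{:}L=2^{8+16}{:}\Omega_8^-(2)$. Here $V=Z(U)=[U,U]$ is the natural module of $L$, and $S=U/V$ is a half-spin module, irreducible of dimension $16$ over $\mathbb F_2$. Put $\hat U=O_2(P)$, and let $\hat V$ be the preimage of $V$ in $\hat U$. We use \cite{At} for the subgroups and the multiplier of $L$.

Commutation defines an invariant pairing $V\times S\to\langle z\rangle$, which must be trivial. So $\hat V$ is central in $\hat U$. It has $256$ linear characters $\chi$ with $\chi(z)=-1$. Every proper subgroup of $L$ of index at most $256$ has index divisible by $17$, so one of these characters, say $\chi_0$, is $L$-invariant. They are thus the characters $\chi_v=\chi_0v$ with $v\in V^*\cong V$. Apart from $0$, there are an orbit of $119$ singular vectors $v$ and an orbit of $136$ non-singular ones.

\begin{lem}\label{Deg}
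An irreducible character of $\hat U$ over $\chi_v$ has degree $256$ if $v$ is zero or singular, and degree at least $16$ otherwise.
\end{lem}
\begin{proof}
The degree is $2^{r/2}$, where $r$ is the rank of the alternating form $\chi_v([x,y])$ on $S$. In additive notation this form is $\beta+\gamma_v$. Here $\beta$ belongs to $\chi_0$, and $\gamma_v$ is the commutator map of $U$ followed by $v$.

Suppose that $\beta=0$. The characters of $\hat U$ over $\chi_0$ then form an affine space over $S^*$. An element $g$ of order $3$ in a subgroup $\Omega_2^-(2)$ of $L$ has no non-zero fixed vector on $S^*$. So it fixes exactly one of these characters, say $\theta$. Then $\theta$ is fixed by the maximal subgroup $N_L(\langle g\rangle)=(3\times A_8){:}2$. This contains another conjugate of $\langle g\rangle$, whose normalizer fixes $\theta$ for the same reason. So $\theta$ is $L$-invariant. As $U$ has no non-trivial invariant linear character, $\theta^2=1$ and $\hat U=\ker\theta\times\langle z\rangle$. Since $L$ has trivial multiplier, $P$ splits over $\langle z\rangle$. By Gasch\"utz's theorem so does $G$, a contradiction. Hence $\beta$ is non-zero, and so non-degenerate.

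Let $v$ be singular. Then $L_v$ is parabolic, and by Smith's theorem \cite{Sm} there is a unique minimal $L_v$-submodule of $S$. The form $\gamma_v$ is given by Clifford multiplication with $v$, so it is degenerate. If $\beta+\gamma_v$ were degenerate too, the minimal submodule would lie in both radicals, and hence in the radical of $\beta$. So $r=16$.

Let $v$ be non-singular. Then $L_v\cong\Sp_6(2)$ has two composition factors of dimension $8$ on $S$. As $v\mapsto\gamma_v$ is injective, $\gamma_v$ is not $L$-invariant. So $\beta+\gamma_v\ne0$, and $r\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E6}]
Suppose that $\Ind_H^G(Y)$ is irreducible. The parabolic subgroup $2^{1+20}{:}\mathrm{PSU}_6(2)$ is excluded in \cite[5.2.2]{HHM} by an argument which does not depend on $\ell$. The other three have indices $23\,108\,085$ (this is $P$), $1\,178\,512\,335$ and $3\,535\,537\,005$. By L\"ubeck's character table, as used in \cite[5.2.1]{HHM}, all character degrees of $G$ are less than $4479\,[{}^2E_6(2):F_4(2)]<1.04\cdot10^{11}$. So $\dim Y\le4500$ if $H=P$, and $\dim Y\le88$ otherwise.

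A Sylow $2$-subgroup of $L$ has orbits of length at least $2^{12}/2^9=8$ on the non-singular vectors. By Lemma \ref{Deg}, a non-zero module for a Sylow $2$-subgroup of $G$ on which $z$ acts as $-1$ thus has dimension at least $128$. So we may assume that $H=P$.

Let $\theta$ be a constituent of $Y$ on $\hat U$, lying over $\chi_v$. Then $\dim Y=[L:L_\theta]\,\theta(1)\,e$, where $e$ is the degree of an irreducible projective representation of $L_\theta$. As $119\cdot256>4500$, the vector $v$ is not singular. If $v=0$, then $L_\theta=L$ and $e\le17$. So $e=1$, as the lower bound of \cite{LS} for $L$ is $27$. If $v$ is non-singular, then $[L_v:L_\theta]\,e\le2$, and again $e=1$ because $L_v\cong\Sp_6(2)$.

Thus $Y$ is induced from an extension of $\theta$ to its inertia group. As $\hat U$ is an $\ell'$-group, this extension lifts to characteristic $0$ \cite[Chapter 8]{Na}. So $Y$ lifts, and the lift induces irreducibly to $G$. By \cite[Theorem 5.1]{HHM} there is no such ordinary character.
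\end{proof}

\section{Groups of Lie type: Harish-Chandra series}\label{SecHecke}

In this section $G=\bG^F$ is any finite reductive group of characteristic $p\ne\ell$, and $\ell=0$ is allowed. Here $F$ is a Frobenius morphism, or $G$ is a Suzuki or Ree group. Levi subgroups are always split, and we put $\cN(L)=N_{\bG}(\bL)^F$.

\subsection{Preliminaries}\label{Prel}
Let $L_0$ be a standard Levi subgroup. Let $E$ be the fixed space of its Weyl group in the reflection representation of the Weyl group of the $BN$-pair of $G$. The group $W(L_0)=\cN(L_0)/L_0$ acts faithfully on $E$. The roots not belonging to $L_0$ define hyperplanes of $E$, called \emph{walls}. We identify the chambers of this arrangement with the parabolic subgroups having Levi complement $L_0$.

The roots orthogonal to $v\in E$ define a Levi subgroup $L_v\ge L_0$, which is proper if $v\ne0$. All Levi subgroups containing $L_0$ arise in this way. The relative Weyl group of $L_0$ in $L_v$ is $W(L_0)_v$. In particular, the mirror of a reflection in $W(L_0)$ is a wall.

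Let $X_0$ be an irreducible cuspidal $KL_0$-module, with stabilizer $W$ in $W(L_0)$. Put $I=R_{L_0}^G(X_0)$ and $\cH=\End_{KG}(I)$. Then $\dim\cH=|W|$. The series of $(L_0,X_0)$ consists of the irreducible quotients of $I$, which are also its irreducible submodules. The functor $\Hom_{KG}(I,-)$ maps this series bijectively onto the irreducible $\cH$-modules. For these facts see \cite[Sections 2, 3]{GHM}. If $L\ge L_0$, the corresponding algebra $\cH_L$ embeds in $\cH$. If $X$ lies in the series of $L$ and corresponds to $Y$, then by \cite[Lemma 2.1]{Klu}
\begin{equation}\label{Comp}
\Hom_{KG}(I,R_L^G(X))\cong Y\otimes_{\cH_L}\cH.
\end{equation}

We shall embed $\bG$ in connected reductive groups $\tilde\bG$ with the same derived subgroup. Then $\tilde L_0$ denotes the corresponding Levi subgroup, $\tilde X_0$ an irreducible module lying over $X_0$, and $\tilde W$ its stabilizer in $W(L_0)$. Each $w\in W$ sends $\tilde X_0$ to its twist by a linear character of $\tilde L_0/L_0\cong\tilde G/G$, which is necessarily trivial on $Z(\tilde G)$. Hence
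\begin{equation}\label{Twist}
W/(W\cap\tilde W)\text{ is a section of }\Hom(\tilde G/GZ(\tilde G),K^*).
\end{equation}

\subsection{The endomorphism algebra}
The following is a form of the presentation of Howlett and Lehrer \cite{HL} and of \cite{GHM}. We give the proof because we need a variant of it later.

Fix a chamber $P$. For a normal reflection subgroup $R'$ of $W$, let $l(w)$ be the number of mirrors of $R'$ separating $P$ from $wP$. Then $W=R'\rtimes C'$ with $C'=\{w\mid l(w)=0\}$, and $P$ determines a set of simple reflections of $R'$. Recall that $R$ is generated by all reflections in $W$.

\begin{prop}\label{Hecke}
Suppose that $X_0$ extends to its inertia group in $\cN(L_0)$. Then there are a basis $(T_w)_{w\in W}$ of $\cH$ and a normal reflection subgroup $R_1$ of $W$ such that, for both $R'=R_1$ and $R'=R$,
\begin{align*}
T_wT_{w'}&=T_{ww'}&&\text{if }l(ww')=l(w)+l(w'),\\
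T_s^2&=1+c_sT_s&&\text{if $s$ is a simple reflection of $R'$.}
\end{align*}
Here $c_s\in K$, and $c_s\ne0$ when $R'=R_1$. Thus $\cH=\cH(R')\rtimes C'$. If $v$ lies in the closure of $P$, then $\cH_{L_v}=\cH(W_v)$.
\end{prop}
\begin{proof}
Let $\rho$ be the extension, and fix a square root of $p$ in $K$. For a chamber $Q$, let $e_Q$ be the idempotent of its unipotent radical $U_Q$, and put $I_Q=KGe_Q\otimes_{KL_0}X_0$. Define $J_{Q',Q}\colon I_Q\to I_{Q'}$ and $a_w\colon I_Q\to I_{wQ}$ by
\begin{align*}
J_{Q',Q}(\xi\otimes x)&=[U_{Q'}:U_Q\cap U_{Q'}]^{1/2}\,\xi e_{Q'}\otimes x,\\
a_w(\xi\otimes x)&=\xi n^{-1}\otimes\rho(n)x,
\end{align*}
where $n$ represents $w\in W$. Then $a_wa_{w'}=a_{ww'}$ and $a_wJ_{Q',Q}=J_{wQ',wQ}a_w$. Also
\begin{equation}\label{J}
J_{Q'',Q'}J_{Q',Q}=J_{Q'',Q}
\end{equation}
if no wall separates $Q'$ from both $Q$ and $Q''$, since then $U_{Q'}=(U_{Q'}\cap U_Q)(U_{Q'}\cap U_{Q''})$. Put $T_w^Q=J_{Q,wQ}a_w$. This maps $e_Q\otimes X_0$ into the part of $I_Q$ supported on $Qn^{-1}Q$.

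Let $Q$ and $Q'$ be adjacent along the wall $h$. The operator $J_{Q,Q'}J_{Q',Q}$ is Harish-Chandra induced from the Levi subgroup $L_h$ attached to a generic point of $h$. The algebra $\cH_{L_h}$ has dimension $2$ if the reflection $s$ in $h$ lies in $W$, and dimension $1$ otherwise. The component of our operator supported on $Q$ is the identity, because $U_{Q'}\cap Q=U_{Q'}\cap U_Q$. So the operator equals $1$ if $s\notin W$. If $s\in W$, it equals $(T_s^Q)^2$. Then $T_s^Q\neq0$, the elements $1,T_s^Q$ span $\cH_{L_h}$, and $(T_s^Q)^2=1+cT_s^Q$ for some $c\in K$. In both cases $J_{Q',Q}$ is invertible. Hence all $J$'s are invertible, and by their supports the elements $T_w=T_w^P$ form a basis of $\cH$.

Call $h$ \emph{singular} if $J_{Q,Q'}J_{Q',Q}\ne1$. This is decided in $L_h$, so it depends only on $h$. The singular walls form a $W$-stable set of mirrors of $W$. They are therefore exactly the mirrors of a normal reflection subgroup $R_1$.

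Now \eqref{J} holds as soon as no singular wall separates $Q'$ from both $Q$ and $Q''$. Indeed, following a minimal gallery from $Q'$ to $Q''$, we may assume that these two chambers are adjacent. If their common wall separates $Q'$ from $Q$, it is not singular, and
\[J_{Q'',Q'}J_{Q',Q}=J_{Q'',Q'}J_{Q',Q''}J_{Q'',Q}=J_{Q'',Q}.\]
Since $T_wT_{w'}=J_{P,wP}J_{wP,ww'P}a_{ww'}$, the first relation follows. We also get
\begin{equation}\label{Move}
T_w=J_{Q,P}^{-1}\,T_w^Q\,J_{Q,P}\quad\text{if no mirror of $R'$ separates $P$ from $Q$.}
\end{equation}
For a simple reflection $s$ of $R'$, some such $Q$ has a face on the mirror of $s$. This gives the second relation. Finally, if $v$ lies in the closure of $P$ and $w\in W_v$, then $T_w$ is Harish-Chandra induced from the corresponding operator for $L_v$.
\end{proof}

\subsection{The proof of Theorem \ref{Ext}}
We need two lemmas. The first is known, and we include the short argument.

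\begin{lem}\label{Ab}
If $\ell=0$ and $F$ is a Frobenius morphism, then $W/R$ is abelian.
\end{lem}
\begin{proof}
Choose $\tilde\bG$ with connected center. By Lusztig \cite[8.5, 8.6]{Lu}, $\tilde W$ is generated by reflections $s$ such that $\tilde X_0$, induced to the Levi subgroup $\tilde L_h$ of the mirror of $s$, has two constituents of different degrees. If $s\notin W$, then $R_{L_0}^{L_h}(X_0)$ is irreducible. Both constituents lie over it, and $\tilde L_h/L_h$ is abelian, so they have the same degree, a contradiction. Hence $\tilde W\le R$, and \eqref{Twist} applies.
\end{proof}

\begin{lem}\label{Diag}
Let a finite group $D$ act on an Iwahori--Hecke algebra $\cH_0$ of a finite Coxeter group by permuting the standard generators through diagram automorphisms. Then every irreducible $\cH_0$-module $y$ extends to $\cH_0\rtimes D_y$.
\end{lem}
\begin{proof}
We may take for $D$ the group of all diagram automorphisms preserving the parameters. If the diagram is connected, then $D_y\le S_3$ has trivial multiplier. In general $y$ is a tensor product over the components, and $D_y$ is a direct product of wreath products of such groups with symmetric groups. Let the latter permute the tensor factors.
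\end{proof}

\begin{proof}[Proof of Theorem \ref{Ext}]
By Lemma \ref{Transfer} we may assume that $\ell=0$. In a Suzuki or Ree group, $\cN(L)/L$ is cyclic or of order prime to $|L|$, and the claim is clear. So let $F$ be a Frobenius morphism.

Let $X$ be an irreducible module of $L=L_v$ in the series of $(L_0,X_0)$, with inertia group $N$ in $\cN(L)$. By the theorem of Lusztig and Geck, $X_0$ extends to its inertia group in $\cN(L_0)$. Let $N_0$ be the intersection of that group with $N$, and put $W'=N_0/L_0\le W$. The cuspidal pair of $X$ is unique up to conjugacy in $L$. So $N=LN_0$ and $N/L\cong W'/W_v$.

By Steinberg's fixed point theorem, $R_v$ is the subgroup generated by the reflections in $W_v$. It is normal in $W'$. Choosing a chamber of $R_v$, we write $W'=R_v\rtimes D$ and $W_v=R_v\rtimes B$ with $B=D\cap W_v$. Since $B\cap R=1$, the group $B$ embeds in $W/R$, which is abelian by Lemma \ref{Ab}.

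Let $\cH_N$ be the endomorphism algebra of $I_N=\Ind_L^N R_{L_0}^L(X_0)$. The group $W'$ permutes the parabolic subgroups $Q$ of $L$ with Levi complement $L_0$. So the proof of Proposition \ref{Hecke} applies to the modules $KNe_Q\otimes_{KL_0}X_0$, using only the walls of $L$. It gives invertible elements $T_w$, $w\in W'$, with the same relations. Now $\cH_N$ is graded by $N/L$, with $\cH_L$ in degree $1$, and each degree contains some $T_d$ with $d\in D$. Hence
\[\cH_L=\cH(R_v)\rtimes B\ \subseteq\ \cH_N=\cH(R_v)\rtimes D.\]

Let $Y$ be the $\cH_L$-module of $X$, and $y$ a constituent of $Y$ on $\cH(R_v)$. By Lemma \ref{Diag}, $y$ has an extension $\hat y$ to $\cH(R_v)\rtimes D_y$. By Clifford theory, $Y$ is induced from the module $\hat y\otimes\xi$ of $\cH(R_v)\rtimes B_y$, for an irreducible character $\xi$ of $B_y$. As $B_y$ embeds in $W/R$, the character $\xi$ is linear and extends to a linear character $\hat\xi$ of $W$.

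Induce $\hat y\otimes\hat\xi$ from $\cH(R_v)\rtimes D_y$ to $\cH_N$. The result contains $Y$, and it contains $y$ only once. So it contains $Y$ exactly once. It has the form $\Hom_{KN}(I_N,M)$ for a $KN$-module $M$, in which $X$ then occurs exactly once. As $X$ is $N$-invariant, the constituent of $M$ containing $X$ is an extension of $X$.
\end{proof}

\section{Groups of Lie type: Induction from parabolic subgroups}\label{SecInd}

By Theorem \ref{Ext}, Proposition \ref{Hecke} now applies to every cuspidal pair.

\subsection{Two necessary conditions}
We keep the assumptions of Section \ref{SecHecke}. Let $L=L_v$ with $v$ in the closure of $P$, so that $W_L=W_v$. Let $X$ and $Y$ be as in \eqref{Comp}, and put $Z=Y\otimes_{\cH_L}\cH$.

A closed chamber of $R'$ is a fundamental domain for $R'$. Hence $W_v=R'_v\rtimes C'_v$, where $R'_v$ is a standard parabolic subgroup of $R'$. In particular, $\cH$ is free on both sides over $\cH_L$.

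\begin{prop}\label{Nec}
The module $R_L^G(X)$ is irreducible if and only if $Z$ is. In this case the following hold.
\begin{itemize}
\item[(A)] Every reflection in $W$ fixes $v$.
\item[(B)] If $a\in W$ centralizes $W_v\cap W_{av}$, then $a$ fixes $v$.
\end{itemize}
\end{prop}

When $W=R$, assertion (A) amounts to Schoennenbeck's theorem that parabolically induced modules of Iwahori--Hecke algebras are reducible (see the proof of \cite[Theorem 4.2]{Klu}). Assertion (B) is an analogue of \cite[Lemma 2.2]{HHM}.

\begin{proof}
The module $M=R_L^G(X)$ is both a submodule and a quotient of $I$. If $M$ is irreducible, so is $Z$ by \eqref{Comp}. Conversely, let $Z$ be irreducible, and let $M'$ be an irreducible submodule of $M$. Then $M'$ lies in the series, so $\Hom_{KG}(I,M')$ is non-zero and equals $Z$. Thus a surjection $I\to M$ has its image in $M'$, and $M'=M$.

(A) We use the presentation with $R'=R_1$. Let $\pi\colon\cH\to\cH_L$ fix $T_w$ for $w\in W_v$ and annihilate the other basis elements. This is a homomorphism of $\cH_L$-bimodules. There is an automorphism $\iota$ of $\cH$ which fixes $T_c$ for $c\in C'$ and sends each generator $T_s$ to $-T_s^{-1}=c_s-T_s$. It preserves $\cH_L$, so $\pi'=\iota\pi\iota$ is a second bimodule projection onto $\cH_L$.

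Suppose that a simple reflection $s$ of $R_1$ moves $v$. Then $\pi(T_s)=0$, while $\pi'(T_s)=c_s\ne0$. So $y\otimes h\mapsto y\pi(h)$ and $y\otimes h\mapsto y\pi'(h)$ are linearly independent in $\Hom_{\cH_L}(Z,Y)$. This contradicts Lemma \ref{Hom}. Hence $R_1$ fixes $v$, and $Z$ is the direct sum of the spaces $Y\otimes T_c$, one for each coset $C'_vc$.

Now suppose that a reflection $t\in W$ moves $v$. The span of the roots of $R_1$ is $W$-stable and orthogonal to $v$, so it does not contain the root of $t$. Thus $t$ and all its conjugates $t'$ act trivially on this span. They lie in $C'$, and $z=\sum_{t'}T_{t'}$ is central in $\cH$. A reflection moving $v$ is determined by the image of $v$, so $t$ is the only reflection in $C'_vt$. The component of $(y\otimes1)z$ in $Y\otimes T_t$ is therefore $y\otimes T_t$. So $z$ does not act as a scalar, a contradiction.

(B) We use the presentation with $R'=R$. Put $W''=W_v\cap W_{av}$. This contains $R$ by (A), and it equals $W_v\cap a^{-1}W_va$ since $a$ centralizes it. As $a$ commutes with the simple reflections of $R$ and with $C\cap W''$, the relations show that $T_a$ centralizes $\cH(W'')$. Thus $Y\otimes T_a\cong Y$ as $\cH(W'')$-modules. The direct summand of the $\cH_L$-module $Z$ belonging to $W_vaW_v$ is induced from the $\cH(W'')$-module $Y\otimes T_a$, so it has a non-zero map to $Y$. If $a\notin W_v$, this map and the projection onto $Y\otimes1$ contradict Lemma \ref{Hom}.
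\end{proof}

Theorem \ref{Main} will follow from the next statement, whose proof occupies Subsections \ref{Desc}--\ref{Exc}.

\begin{prop}\label{Comm}
Let $\bG$ be simple and simply connected, and let $\ell>0$. If $v\in E$ satisfies {\rm(A)} and {\rm(B)}, then $[W,W]$ fixes $v$.
\end{prop}

By (A), this holds whenever $W/R$ is abelian.

\subsection{Descent to the derived subgroup}\label{Desc}
Let $\tilde\bG$, $\tilde X_0$ and $\tilde W$ be as in Subsection \ref{Prel}. Fix an $F$-stable pinning of $\bG$. Each $w\in W(L_0)$ is represented by a Weyl group element permuting the simple roots of $\bL_0$. Its Tits lift $n_w\in G$ preserves the pinning of $\bL_0$ \cite[9.3.5]{Sp}.

\begin{lem}\label{Descent}
Let $D\le L_0$ be normalized by all $n_w$. Suppose that some irreducible $KD$-module fixed by all $n_w$ occurs exactly once as a composition factor of $\tilde X_0$. Then $\tilde W\le W$.
\end{lem}
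\begin{proof}
Exactly one $L_0$-constituent of $\tilde X_0$ contains this module, and so it is fixed by $\tilde W$. The actions of $\tilde W$ and $\tilde L_0$ on the constituents commute, since $[n_w,\tilde L_0]\le L_0$. As $\tilde L_0$ is transitive on the constituents, $\tilde W$ fixes all of them.
\end{proof}

We also use the fact that an irreducible cuspidal $K\GL_d(q)$-module has a one-dimensional eigenspace for each non-degenerate character of a Sylow $p$-subgroup \cite[III.1]{Vi}.

\subsection{The classical groups}\label{Class}
Let $\tilde G$ be $\GL_n(q)$, $\GU_n(q)$, $\Sp_n(q)$ or $\GSpin_n^\epsilon(q)$, according to the type of $G$. Then $\tilde G/G$ is cyclic, and
\[\tilde L_0=\GL_{d_1}(q^\delta)\times\dots\times\GL_{d_r}(q^\delta)\times\tilde G_0,\qquad\tilde X_0=\sigma_1\boxtimes\dots\boxtimes\sigma_r\boxtimes\tau.\]
Here $\delta=2$ in the unitary case and $\delta=1$ otherwise. The factor $\tilde G_0$ is of the same kind as $\tilde G$, possibly a torus, and it is absent in the linear case.

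The group $W(L_0)$ acts on $E$ by signed permutations of the coordinates $v_1,\dots,v_r$ preserving the $d_i$. In the linear case there are no signs. The sign change $\epsilon_i$ replaces $\sigma_i$ by a module $\sigma_i^\dagger$. This is the dual of $\sigma_i$, twisted by the field automorphism in the unitary case. In the spin case it is twisted by $\omega\circ\det$, where $\omega$ is the character by which the central $\GL_1(q)$ acts on $\tau$. The sign change does not affect $\tau$, unless the type is $D$ and $d_i$ is odd. In that case it acts on $\tilde G_0$ by the graph automorphism, and if $\tilde G_0=\GL_1(q)$ only even numbers of such sign changes occur.

We first show that $\tilde W\le W$. Suppose that the type is $D$ and some $d_i$ is odd. The spinor norm is $t\mapsto t^2$ on the central $\GL_1(q)$, and $t\mapsto t^{d_i}$ on the center of $\GL_{d_i}(q)$. So $\tilde L_0=L_0Z(\tilde L_0)$, and $X_0$ is the restriction of $\tilde X_0$. In all other cases the $n_w$ centralize $G_0=[\tilde\bG_0,\tilde\bG_0]^F$. They also fix the non-degenerate character $\psi$, defined by the pinning, of the standard Sylow $p$-subgroup $U$ of the product of the general linear factors. The $\psi$-eigenspace of $\tilde X_0$ is $\tau$. It is multiplicity free on $G_0$, as $\tilde G_0/G_0$ is cyclic. So Lemma \ref{Descent} applies with $D=U\times G_0$.

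The group $W^\sharp$ of all (signed) permutations preserving $(\sigma_1,\dots,\sigma_r)$ is a product of reflection groups of types $A$ and $B$. Outside type $D$ we have $\tilde W=W^\sharp$. Then $W/R$ is cyclic by \eqref{Twist}, and we are done.

Let the type be $D$. Call $i$ \emph{special} if $d_i$ is odd and $\sigma_i\cong\sigma_i^\dagger$. Either $\tilde W=W^\sharp$, or $\tilde W$ consists of the elements of $W^\sharp$ with an even number of sign changes at special indices. So $\tilde W$ is generated by its reflections and the commuting elements $\epsilon_i\epsilon_j$ with $i,j$ special. If $W=\tilde W$, it follows that $W/R$ is abelian.

Suppose that $W\ne\tilde W$. By \eqref{Twist} the index is $2$, and the elements of $W\setminus\tilde W$ twist $\tilde X_0$ by the quadratic character $\eta$ of the spinor norm. We claim that $v_i=0$ for every special $i$.

If $\sigma_i\cong\sigma_j$ for some $j\ne i$, then $W$ contains the reflections with mirrors $v_i=\pm v_j$, and the claim follows from (A). Otherwise there is a unique $i'$ with $\sigma_{i'}\cong\sigma_i\otimes(\eta\circ\det)$, and $i'$ is special. As $d_i$ is odd, the central characters of $\sigma_i$ and $\sigma_{i'}$ differ, so $i'\ne i$. The set $\{i,i'\}$ is $W$-stable. Hence $\epsilon_i\epsilon_{i'}$ is a central element of $W$, and the claim follows from (B).

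Thus $\tilde W$ fixes $v$, and so does $[W,W]\le\tilde W$.

\subsection{The exceptional groups}\label{Exc}
In small dimension no information on $X_0$ is needed.

\begin{lem}\label{Small}
Proposition \ref{Comm} holds if $\dim E\le3$. It also holds if $\dim E=4$ and $W$ contains a reflection or fixes a non-zero vector.
\end{lem}
\begin{proof}
We only use that $W$ is a finite orthogonal group. If $\dim E=4$ and $W$ fixes a non-zero vector, we project onto its orthogonal complement. Write $E=E_1\perp E_0$, where $E_1$ is spanned by the roots of $R$. Then $\dim E_0\le3$, and $v\in E_0$ by (A). We may assume that $v\ne0$ and $\dim E_0\ge2$.

Suppose that $\dim E_1\le1$. Then $W=R\times W_0$, where $W_0$ acts faithfully and without reflections on $E_0$. If $av\ne\pm v$ for some $a\in W$, then $W_v\cap W_{av}=R$ is central, contrary to (B). So $Wv\subseteq\{\pm v\}$, and $[W,W]$ fixes $v$.

Otherwise $\dim E_1=\dim E_0=2$. Then $C$ induces on $E_1$ at most one reflection besides the identity. As $C$ contains no reflection of $E$, it is faithful on $E_0$, and its kernel $C_0$ on $E_1$ acts on $E_0$ by rotations. Suppose that $1\ne a\in C_0$. If $av=-v$, then $a$ is central in $W$. If not, then $W_v\cap W_{av}=R$, which $a$ centralizes. Both cases contradict (B). Hence $|C|\le2$.
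\end{proof}

Let $\dim E\ge4$. There are two possibilities. Either all components of $\bL_0$ have type $A$, and $\bL_0$ is a torus if $G$ has type $F_4$ or ${}^2E_6$. Or else $G=E_8(q)$ and $\bL_0$ has type $D_4$.

\subsubsection*{All components of type $A$}
Choose $\tilde\bG$ with connected center. Let $\psi$ be the non-degenerate character of the standard Sylow $p$-subgroup $U$ of $L_0$ defined by the pinning. As $\tilde X_0$ is cuspidal and the components are untwisted of type $A$, it contains a non-degenerate character of $U$. As the center is connected, it contains $\psi$.

Let $\tilde X_0$ belong to the union of blocks $\mathcal E_\ell(\tilde L_0,[s])$. By Hiss \cite{Hi}, the summand of the Gelfand--Graev module lying in these blocks is an indecomposable projective module. So $\tilde X_0$ is the only irreducible module in these blocks containing $\psi$, and it contains $\psi$ once. Lemma \ref{Descent} gives $\tilde W\le W$. It also follows that $\tilde W$ is the stabilizer of the class $[s]$ in $W(L_0)$.

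The group $\mathbf C=C_{\tilde\bG^*}(s)$ is connected, and $\mathbf C_0=\mathbf C\cap\tilde\bL_0^*$ is a split Levi subgroup of it. Since $\tilde X_0$ is cuspidal, $\mathbf C_0$ lies in no proper split Levi subgroup of $\tilde\bL_0^*$, by \cite[Theorem 7.3]{HHM}. So $\mathbf C_0$ and $\tilde\bL_0^*$ have the same maximal split central torus. Therefore $\tilde W$ is the relative Weyl group of $\mathbf C_0^F$ in $\mathbf C^F$, acting on $E$ in its natural representation, up to a trivial summand.

This group is a direct product over the irreducible components of the Weyl group of $\mathbf C^F$. By Howlett's description of the normalizers of parabolic subgroups \cite{Ho}, each factor is a reflection group unless the component has type $D_m$, $m\ge4$, or $E_m$. In those cases, since $m\le8$, it has a reflection subgroup of index at most $2$. So if $\tilde R$ is generated by the reflections in $\tilde W$, then $\tilde W/\tilde R$ is elementary abelian.

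For $E_8$ we have $W=\tilde W$ by \eqref{Twist}, and we are done. In the other types the rank is at most $7$, so there is at most one such component. Then $\tilde W/\tilde R$ has order at most $2$, and is central in $W/\tilde R$. Since $W/\tilde W$ is cyclic by \eqref{Twist}, the group $W/\tilde R$ is abelian.

\subsubsection*{Type $D_4$ in $E_8$}
By Lemma \ref{Small}, it suffices to show that $W$ fixes a non-zero vector if it contains no reflection. The roots orthogonal to those of $L_0$ form a system $\Psi$ of type $D_4$ spanning $E$. For $\alpha\in\Psi$, the central subgroup $\alpha^\vee(\mathbb F_q^*)$ of $L_0$ acts on $X_0$ by a character $\theta_\alpha$. The root $\alpha$ extends to a character of $\bL_0$, and $s_\alpha$ acts on $L_0$ by $g\mapsto g\,\alpha^\vee(\alpha(g))^{-1}$. As $s_\alpha\notin W$, we have $\theta_\alpha\ne1$.

Embed $\Hom(\mathbb F_q^*,K^*)$ in $\mathbb Q/\mathbb Z$. Choose $x\in E$ with $\langle x,\alpha^\vee\rangle+\mathbb Z=\theta_\alpha$ for all $\alpha\in\Psi$. Then $x$ lies in an open alcove of $\Psi$. For $w\in W$, the vector $x-wx$ is a weight of $\Psi$. So the affine map $y\mapsto wy+x-wx$ permutes the alcoves and fixes $x$. It thus induces an automorphism of the affine diagram of type $D_4$, and fixes the wall belonging to the branch node. Hence $W$ fixes the inner normal of this wall.

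This completes the proof of Proposition \ref{Comm}.

\subsection{The proofs of Theorem \ref{Main} and Corollary \ref{Cor}}
If $R_L^G(X)$ is irreducible, then (1) holds by Propositions \ref{Nec} and \ref{Comm}. Now assume (1). Then $W_L$ is normal in $W$, and the restriction of $Z$ to $\cH_L$ is the direct sum of the conjugates $Y\otimes T_c$ of $Y$, for $c\in C/(C\cap W_L)$. If these are pairwise non-isomorphic, then $Z$ is irreducible. Otherwise $Z$ is reducible by Lemma \ref{Hom}. With Proposition \ref{Nec}, this proves Theorem \ref{Main}.

For the corollary, note that by \eqref{Move} the algebra $\cH$ with its basis depends only on the chamber of $R$ containing $P$. A vector fixed by $R$ lies in the closure of every chamber of $R$.

Suppose that $M=R_{L_v}^G(X)$ with $v\neq0$. After conjugation, $X$ lies in the series of $(L_0,X_0)$. By (1), $W$ acts on the span of $Wv$ through the abelian group $W/W_v$. Let $\nu$ be a linear character occurring in the complexification of this span. Then $R\le W_v\le\ker\nu$, so $Z$ is induced from $\cH(\ker\nu)$. As above, its restriction has $[W:\ker\nu]$ non-isomorphic constituents.

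Conversely, let $\nu$ be as in the corollary. Then $Z$ is induced from $\cH(\ker\nu)$. The character $\nu$ is afforded by a real line in $E$, or occurs in a real plane on which $W$ acts by rotations. Any non-zero vector $v$ in this line or plane has stabilizer $\ker\nu$. By \eqref{Comp} and Proposition \ref{Nec}, $M$ is Harish-Chandra induced from $L_v$. \qed

\subsection{Examples}

\begin{exl}
For $G=\Sp_{2n}(q)$ we have $W=W^\sharp=R$, in the notation of Subsection \ref{Class}. This group has no non-zero fixed vector exactly when all $\sigma_i$ are self-dual. In that case no module in the series is Harish-Chandra induced from a proper Levi subgroup. Otherwise every module in the series is.
\end{exl}

\begin{exl}\label{D5}
Let $G=\Omega_{10}^+(q)$ with $q$ even, so that the algebraic group has trivial center. Let $q$ have order $3$ modulo $\ell$. The Steinberg module of $\GL_3(q)$ then has a unique cuspidal composition factor $\sigma$, which is self-dual. Take
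\[L_0=\GL_3(q)\times\GL_1(q)\times\GL_1(q),\qquad X_0=\sigma\boxtimes1\boxtimes1.\]
Then $W=R\rtimes\langle c\rangle$ has order $8$. Here $R$ is generated by the two reflections with mirrors $v_2=\pm v_3$, and $c=\epsilon_1\epsilon_3$ interchanges them. As $W$ fixes no non-zero vector, no proper Levi subgroup $L$ satisfies $W_L=W$.

Let $L=\GL_3(q)\times\Omega_4^+(q)\cong\GL_3(q)\times\SL_2(q)\times\SL_2(q)$, so that $W_L=R$. The series of $L$ has four members. The element $c$ fixes $\sigma\boxtimes1\boxtimes1$ and $\sigma\boxtimes\mathrm{St}\boxtimes\mathrm{St}$, and interchanges the other two. Hence
\[R_L^G(\sigma\boxtimes1\boxtimes\mathrm{St})\]
is irreducible. For $q=2$ and $\ell=7$ it has dimension $711\,450$. The four other members of the series of $G$ correspond to one-dimensional $\cH$-modules, and are primitive by Corollary \ref{Cor} and \cite[Theorem 6.1, Proposition 7.1]{HHM}. So \cite[Theorem 8.3]{HHM} does not carry over to $\ell>0$, and both parts of the conjecture recorded in \cite{Klu} fail.
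\end{exl}

\begin{thebibliography}{99}
\bibitem{As} M. Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. 76 (1984), 469--514.
\bibitem{Be} D. Benson, \emph{Spin modules for symmetric groups}, J. London Math. Soc. 38 (1988), 250--262.
\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, 1985.
\bibitem{DM} D. \v Z. Djokovi\'c and J. Malzan, \emph{Imprimitive, irreducible complex characters of the alternating group}, Canad. J. Math. 28 (1976), 1199--1204.
\bibitem{FW} Z. Feng and L. Wu, \emph{The Brauer $A(\infty)$ condition and Navarro's conjecture on Brauer characters under coprime actions}, arXiv:2609.26441.
\bibitem{Ge} M. Geck, \emph{A note on Harish-Chandra induction}, Manuscripta Math. 80 (1993), 393--401.
\bibitem{GHM} M. Geck, G. Hiss and G. Malle, \emph{Towards a classification of the irreducible representations in non-describing characteristic of a finite group of Lie type}, Math. Z. 221 (1996), 353--386.
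\bibitem{Hi} G. Hiss, \emph{Regular and semisimple blocks of finite reductive groups}, J. London Math. Soc. 41 (1990), 63--68.
\bibitem{HHM} G. Hiss, W. J. Husen and K. Magaard, \emph{Imprimitive irreducible modules for finite quasisimple groups}, Mem. Amer. Math. Soc. 234 (2015), no. 1104; arXiv:1211.6350.
\bibitem{HM} G. Hiss and K. Magaard, \emph{Imprimitive irreducible modules for finite quasisimple groups, II}, Trans. Amer. Math. Soc. 371 (2019), 833--882.
\bibitem{Ho} R. B. Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. 21 (1980), 62--80.
\bibitem{HL} R. B. Howlett and G. I. Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. 58 (1980), 37--64.
\bibitem{Kle} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.
\bibitem{Klu} M. Klupsch, \emph{On imprimitive representations of finite reductive groups in non-defining characteristic}, arXiv:1901.05703.
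\bibitem{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.
\bibitem{Lu} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Princeton University Press, 1984.
\bibitem{Na} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.
\bibitem{NN} D. Nett and F. Noeske, \emph{The imprimitive faithful complex characters of the Schur covers of the symmetric and alternating groups}, J. Group Theory 14 (2011); arXiv:0812.3746.
\bibitem{Pe} M. H. Peel, \emph{Hook representations of the symmetric groups}, Glasgow Math. J. 12 (1971), 136--149.
\bibitem{Sm} S. D. Smith, \emph{Irreducible modules and parabolic subgroups}, J. Algebra 75 (1982), 286--289.
\bibitem{Sp} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.
\bibitem{Vi} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\ne p$}, Birkh\"auser, 1996.
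\end{thebibliography}

\end{document}
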